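\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\pt{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}
\title[Geodesic balls with large Steklov eigenvalue]{Geodesic balls with large first Steklov eigenvalue and Escobar's comparison theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 53C20, 58J50}
\keywords{Steklov eigenvalue problem; eigenvalue comparison; geodesic ball; Cartan--Hadamard manifold; Pohozhaev identity}

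\begin{abstract}
Escobar (2000) showed that in dimensions two and three an upper bound for the sectional curvature forces the first non-zero Steklov eigenvalue of a geodesic ball to be at most that of the model ball of the same radius. First we prove that this comparison fails in every dimension $n\geq 4$, and that it fails with any constant factor: for prescribed radius and prescribed upper curvature bound, the first non-zero Steklov, Neumann and boundary Laplace eigenvalues of a geodesic ball in a Cartan--Hadamard manifold can be arbitrarily large at the same time. Then we prove that, for a non-positive curvature bound, the comparison does hold in every dimension when the boundary area is at most $n/(n-1)$ times that of the model.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A basic theme of spectral geometry is to compare the eigenvalues of a geodesic ball with those of the ball of the same radius in a space form. For the first Dirichlet eigenvalue this was done in all dimensions by Cheng \cite{Che75}; see also \cite{Cha84}. In this paper we consider the same question for the Steklov problem
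\begin{equation*}
\Delta u=0\text{ in }\Omega,\qquad \pt_\nu u=\sigma u\text{ on }\pt\Omega,
\end{equation*}
for which we refer to the survey \cite{CGGS24}. We write $\sigma_1(\Omega)$, $\mu_1(\Omega)$ and $\lambda_1(\pt\Omega)$ for the first non-zero eigenvalues of the Steklov problem, of the Neumann problem and of the Laplacian on the boundary, respectively.

Let $B=B_r(o)$ be a geodesic ball in an $n$-dimensional Riemannian manifold, with $r$ less than the injectivity radius at $o$. Suppose that the radial sectional curvatures in $B$ are at most $\kappa$, and let $B_r^\kappa$ be the ball of radius $r$ in the simply connected space form of curvature $\kappa$. For $n=2,3$, Escobar's comparison theorem \cite[Thm.~1]{Esc00} states that
\begin{equation}\label{eq-Escobar}
\sigma_1(B)\leq \sigma_1(B_r^\kappa).
\end{equation}
Zhao, Wu, Mao and Du \cite{ZWMD20} extended it to curvature bounds depending on the distance to $o$. For $n\geq4$ they obtained \eqref{eq-Escobar} under the extra hypothesis $\lambda_1(\pt B)\leq\lambda_1(\pt B^\kappa_r)$. To our knowledge it has remained open whether the curvature bound alone implies \eqref{eq-Escobar} for $n\geq 4$. Our main result answers this question. In these dimensions the curvature bound gives no upper estimate at all.

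\begin{thm}\label{thm-main}
Let $n\geq4$, $\kappa\leq0$, $r>0$ and $A>0$. There exist a smooth complete metric on $\R^n$ with all sectional curvatures at most $\kappa$ and a point $o\in\R^n$ such that the geodesic ball $B=B_r(o)$ satisfies
\begin{equation*}
\sigma_1(B)>A,\qquad \mu_1(B)>A,\qquad \lambda_1(\pt B)>A.
\end{equation*}
\end{thm}

\begin{rem}
The manifolds in Theorem~\ref{thm-main} are Cartan--Hadamard manifolds. So their injectivity radius is infinite, and $B$ is smooth and strictly convex. They also disprove \eqref{eq-Escobar} for $\kappa>0$, and they show that the extra hypothesis on $\lambda_1(\pt B)$ is not a consequence of the curvature bound.
\end{rem}

\begin{rem}
Theorem~\ref{thm-main} does not extend to $n=3$. In that case Hersch's inequality \cite{Her70} and the volume comparison theorem give $\lambda_1(\pt B)\leq 8\pi/|\pt B|\leq\lambda_1(\pt B_r^\kappa)$.
\end{rem}

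\begin{rem}
Upper bounds for $\sigma_1$ of domains in Cartan--Hadamard manifolds of any dimension were obtained by Binoy and Santhanam \cite{BS14} and by Li, Wang and Wu \cite{LWW25}. Their constants depend on the manifold, in \cite{LWW25} through a lower bound for the Ricci curvature. By Theorem~\ref{thm-main} some dependence of this kind is needed even for geodesic balls. For metrics with large first eigenvalue when no curvature condition is imposed, see \cite{CD94,CEG19}.
\end{rem}

For the proof of Theorem~\ref{thm-main}, we start from a non-positively curved cone and a unit ball whose center lies at distance $1-\eps$ from the vertex. The link of the cone is a doubly warped metric on $\SS^{n-1}$ with two parts. In the first part the volume grows so quickly that the boundary of the ball is concentrated at distance $\eps$ from the vertex, and this yields a Hardy inequality. In the second part one warping function shrinks while the other grows, as in the solvable group $\mathrm{Sol}$. This part has a volume which is a large power of $1/\eps$ and a Poincar\'e constant of order only $\log^2(1/\eps)$; compare the Poincar\'e inequalities for such groups in \cite{HMT22}. The need for two warping functions is the reason for the condition $n\geq4$.

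The two estimates give a weighted Poincar\'e inequality on the boundary of the ball. We convert it into a lower bound for $\sigma_1$ by the Pohozhaev identity, applied to the gradient of a convex function. This identity is a standard tool for relating Steklov and boundary eigenvalues \cite{PS19,GKLP22}. Applying it to the gradient of a weight with controlled Hessian in order to bound $\sigma_1$ from below is a technique of \cite{XX24,Xio23}.

Our second result says that a counterexample to \eqref{eq-Escobar} must have a definite excess of area.

\begin{thm}\label{thm-area}
Let $n\geq2$ and $\kappa\leq0$. Let $B=B_r(o)$ be a geodesic ball in a complete $n$-dimensional Riemannian manifold, with $r$ less than the injectivity radius at $o$ and with radial sectional curvatures at most $\kappa$. Put $J=|\pt B|/|\pt B_r^\kappa|$. Then $J\geq1$ and
\begin{equation}\label{eq-area}
\sigma_1(B)\leq \frac{J\,((n-1)J+1)}{n\,(2J-1)}\,\sigma_1(B_r^\kappa),
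\end{equation}
with equality if and only if $B$ is isometric to $B_r^\kappa$. In particular \eqref{eq-Escobar} holds whenever $J\leq n/(n-1)$.
\end{thm}

Section~\ref{sec2} contains the general tools. In Section~\ref{sec3} we construct the link, and in Section~\ref{sec4} we prove the weighted Poincar\'e inequality. Theorems~\ref{thm-main} and \ref{thm-area} are proved in Sections~\ref{sec5} and \ref{sec6}. Section~\ref{sec7} contains a consequence for Weinstock's inequality and a question.

\section{Preliminaries}\label{sec2}

In this section we prepare two eigenvalue inequalities and two ways of modifying a metric. We omit volume and area elements when no confusion can arise, and $\nu$ denotes the outer unit normal.

\subsection{Eigenvalue problems}

Let $\Omega$ be a compact connected Riemannian manifold with smooth connected boundary $\Sigma$. The numbers $\sigma_1$, $\mu_1$ and $\lambda_1$ are the largest constants such that, for all smooth $u$,
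\begin{gather*}
\sigma_1\inf_{c\in\R}\int_\Sigma(u-c)^2\leq\int_\Omega|\nabla u|^2,\qquad
\mu_1\inf_{c\in\R}\int_\Omega(u-c)^2\leq\int_\Omega|\nabla u|^2,\\
\lambda_1\inf_{c\in\R}\int_\Sigma(u-c)^2\leq\int_\Sigma|\nabla^\Sigma u|^2 .
\end{gather*}
Hence a bi-Lipschitz change of the metric changes each of them by a factor controlled by the bi-Lipschitz constant and the dimension.

The following inequality is of the type introduced by Kuttler and Sigillito \cite{KS68}.

\begin{prop}\label{prop-Neumann}
Let $B$ be a geodesic ball of radius $r$ in an $n$-dimensional Cartan--Hadamard manifold with $\sec\leq-k^2<0$. Then
\begin{equation*}
\frac1{\mu_1(B)}\leq\frac{4}{(n-1)^2k^2}+\frac{r}{n\,\sigma_1(B)}.
\end{equation*}
\end{prop}

\begin{proof}
Let $u$ have mean value zero on $\pt B$. Write $u=u_0+u_1$, where $u_0=0$ on $\pt B$ and $u_1$ is harmonic. Then $\int_B|\nabla u|^2=\int_B|\nabla u_0|^2+\int_B|\nabla u_1|^2$. McKean's inequality \cite{McK70} says that
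\[
\frac{(n-1)^2k^2}{4}\int_Bu_0^2\leq\int_B|\nabla u_0|^2 .
\]
Let $d$ be the distance to the center and $y=(r^2-d^2)/2\geq0$. Since $\Delta y\leq-n$ and $\Delta (u_1^2)\geq0$, Green's formula gives
\begin{equation*}
n\int_Bu_1^2\leq\int_B\left(y\Delta (u_1^2)-u_1^2\Delta y\right)=r\int_{\pt B}u_1^2\leq\frac r{\sigma_1}\int_B|\nabla u_1|^2 .
\end{equation*}
We conclude by the triangle inequality in $L^2(B)$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A consequence of the Pohozhaev identity}

For a harmonic function $u$ and a smooth vector field $X$ on $\Omega$ we have
\[
\mathrm{div}\left(|\nabla u|^2X-2\langle X,\nabla u\rangle\nabla u\right)=|\nabla u|^2\mathrm{div}X-2\langle\nabla_{\nabla u}X,\nabla u\rangle .
\]
Write $X=X^\top+h\nu$ along $\Sigma$. Integration gives the Pohozhaev identity (cf. \cite{GKLP22,Xio23})
\begin{align}\label{eq-Poh}
&\int_\Sigma\left(h|\nabla^\Sigma u|^2-hu_\nu^2-2u_\nu\langle X^\top,\nabla^\Sigma u\rangle\right)\nonumber\\
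&\qquad=\int_\Omega\left(|\nabla u|^2\mathrm{div}X-2\langle\nabla_{\nabla u}X,\nabla u\rangle\right).
\end{align}

\begin{prop}\label{prop-Poh}
Let $\dim\Omega=n$. Assume that the operator norm of $\nabla X$ is at most $3$ in $\Omega$, and that $h>0$ and $|X|^2\leq3h$ on $\Sigma$. Assume also that, for some $\eta>0$ and all $u\in C^\infty(\Sigma)$,
\begin{equation}\label{eq-WP}
\inf_{c\in\R}\int_\Sigma(u-c)^2\leq\eta\int_\Sigma h|\nabla^\Sigma u|^2 .
\end{equation}
Then
\begin{equation*}
12\,\sigma_1(\Omega)^2+6(n+2)\,\sigma_1(\Omega)\geq\frac1\eta\qquad\text{and}\qquad\lambda_1(\Sigma)\geq\frac1{3\eta}.
\end{equation*}
\end{prop}

\begin{proof}
From $h^2\leq|X|^2\leq3h$ we get $h\leq3$, which gives the second inequality. For the first one, note that
\[
hu_\nu^2+2u_\nu\langle X^\top,\nabla^\Sigma u\rangle\leq\frac h2|\nabla^\Sigma u|^2+\frac{2|X|^2}{h}u_\nu^2\leq\frac h2|\nabla^\Sigma u|^2+6u_\nu^2 .
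\]
So for harmonic $u$ the identity \eqref{eq-Poh} implies
\[
\int_\Sigma h|\nabla^\Sigma u|^2\leq12\int_\Sigma u_\nu^2+6(n+2)\int_\Omega|\nabla u|^2 .
\]
Take an eigenfunction for $\sigma_1$ with $\int_\Sigma u^2=1$. The right side is then $12\sigma_1^2+6(n+2)\sigma_1$. Since $\int_\Sigma u=0$, the left side is at least $1/\eta$ by \eqref{eq-WP}.
\end{proof}

\subsection{Lowering the curvature}

The passage from Euclidean space to the Poincar\'e ball works in any Cartan--Hadamard manifold.

\begin{prop}\label{prop-conformal}
Let $(M,g)$ be a Cartan--Hadamard manifold, $d=\dist(o,\cdot)$ and $k>0$. Put $\Psi=1-k^2d^2/4$. Then $\hat g=\Psi^{-2}g$ is a complete metric on $\{d<2/k\}\cong\R^n$ with $\sec\leq-k^2$. The $\hat g$-ball of radius $r$ about $o$ is the $g$-ball of radius $(2/k)\tanh(kr/2)$, and on this ball $g\leq\hat g\leq\cosh^4(kr/2)\,g$.
\end{prop}

\begin{proof}
The Hessian comparison theorem gives $\nabla^2\Psi\leq-k^2g/2$. So for every $2$-plane $\Pi$,
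\[
\sec_{\hat g}(\Pi)=\Psi^2\sec_g(\Pi)+\Psi\,\mathrm{tr}_\Pi\nabla^2\Psi-|\nabla\Psi|^2\leq-k^2\Psi-\frac{k^4d^2}4=-k^2 .
\]
The other assertions hold because the $\hat g$-distance from $o$ is $(2/k)\,\mathrm{artanh}(kd/2)$.
\end{proof}

\subsection{Cones and their approximation}

\begin{defn}
A metric $\gamma$ on $\SS^{n-1}$, $n\geq3$, is \emph{admissible} if there is a smooth path of metrics $\bar\gamma_\tau$, $0\leq\tau\leq1$, such that $\bar\gamma_0$ is isometric to a round sphere, $\bar\gamma_1=\gamma$, $\pt_\tau\bar\gamma_\tau\geq0$ and $\sec(\bar\gamma_\tau)<1$.
\end{defn}

Paths can be reparametrized and concatenated. So a metric is admissible if it can be reached from an admissible one by a non-decreasing path with $\sec<1$. Moreover, for any metric $\gamma$, the metric $K^2\gamma$ is admissible when $K$ is large. To see this, join a small round metric to $\gamma$ by a segment and multiply the segment by $K^2$.

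We smooth the cone over an admissible metric by letting the link vary slowly with the radius. This device is familiar in other settings; see e.g. \cite{FJ89,CN13}.

\begin{prop}\label{prop-smoothing}
Let $\gamma$ be admissible. There are smooth complete metrics $g_j=d\rho^2+g_{j,\rho}$ on $\R^n$, written in polar coordinates, such that
\begin{enumerate}
\item $\sec(g_j)\leq0$;
\item $0\leq\nabla^2(\rho^2/2)\leq3g_j$;
\item $g_j\to d\rho^2+\rho^2\gamma$ smoothly on compact subsets of $\R^n\setminus\{0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\bar\gamma_\tau$ is defined for all $\tau\geq0$ and equals $\gamma$ for $\tau\geq1$. Put
\[
\gamma_\tau=e^{2b(\tau-1)}\bar\gamma_\tau,\qquad P=\tfrac12\gamma_\tau^{-1}\pt_\tau\gamma_\tau,
\]
where $b>0$ is so small that $\sec(\gamma_\tau)\leq1-b$ for all $\tau\geq0$. Then $P\geq b$. Since $P=b$ for $\tau\geq1$, the tensors $P$, $\pt_\tau P$ and $\nabla^{\gamma_\tau}P$ are bounded uniformly in $\tau$. We identify $\gamma_0$ with $c^2g_{\SS^{n-1}}$, where $c>1$.

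Choose a smooth function $y$ on $[0,\infty)$ with $y=\rho$ near $0$, with $0\leq\rho y''\leq y'$, and with $y'=c$ for $\rho\geq\rho_1$, where $\rho_1$ is large. Then $\rho y'\leq2y$. For $\rho\geq\rho_1$ we have $y=cx$, where $x=\rho-\rho_0$ and $\rho_0<\rho_1$ is a constant. Choose a smooth convex function $\Theta$ on $\R$ which vanishes on $(-\infty,\log(\rho_1-\rho_0)]$ and has slope $1$ near $+\infty$. For $\delta>0$ define
\[
g^\delta=d\rho^2+c^{-2}y^2\gamma_{\tau(\rho)},\qquad
\tau(\rho)=\begin{cases}0,&\rho\leq\rho_1,\\ \delta\,\Theta(\log x),&\rho\geq\rho_1.\end{cases}
\]
This is a smooth complete metric on $\R^n$. For $\rho\leq\rho_1$ it equals $d\rho^2+y^2g_{\SS^{n-1}}$, which is non-positively curved because $y''\geq0$ and $y'\geq1$.

For $\rho\geq\rho_1$ we have $g^\delta=dx^2+x^2\gamma_\tau$. Let a dot denote $d/d\log x$, so that $0\leq\dot\tau\leq\delta$ and $\ddot\tau\geq0$. The level sets of $x$ have the shape operator $S=(1+\dot\tau P)/x$, and
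\[
x^2(\pt_xS+S^2)=(\dot\tau+\ddot\tau)P+\dot\tau^2(\pt_\tau P+P^2).
\]
Let $e_1,e_2$ be orthonormal and tangent to a level set. For small $\delta$, the Riccati, Gauss and Codazzi equations give respectively
\begin{gather*}
x^2\sec(\pt_x,e_2)\leq-b\dot\tau/2,\qquad x^2\sec(e_1,e_2)\leq(1-b)-1=-b,\\
x^2|Rm(\pt_x,e_2,e_2,e_1)|\leq C_0\dot\tau,
\end{gather*}
with $C_0$ independent of $\delta$. Every $2$-plane $\Pi$ has an orthonormal basis of the form $p_0\pt_x+p_1e_1$, $e_2$. Hence
\[
x^2\sec(\Pi)\leq-\tfrac12b\dot\tau p_0^2+2C_0\dot\tau|p_0p_1|-bp_1^2,
\]
which is non-positive as soon as $2C_0^2\delta\leq b^2$. The eigenvalues of $\nabla^2(\rho^2/2)$ are $1$ and those of $(\rho y'/y)(1+\dot\tau P)$. They lie in $[0,3]$ for small $\delta$.

Finally let $x_\delta$ be the value of $x$ at which $\tau=1$. Then $x_\delta\to\infty$ as $\delta\to0$. Pull $g^\delta$ back by $\rho\mapsto x_\delta\rho$ and divide it by $x_\delta^2$. This preserves (1) and (2). On a given compact subset of $\R^n\setminus\{0\}$ and for small $\delta$, the resulting metric is
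\[
d\rho^2+(\rho-\rho_0/x_\delta)^2\,\gamma_{1+\delta\log(\rho-\rho_0/x_\delta)} .
\]
Since $\gamma_1=\gamma$, we get (3) along any sequence $\delta_j\to0$.
\end{proof}

\section{A family of admissible metrics on the sphere}\label{sec3}

In this section and the next, $n\geq4$ and $a=n-3\geq1$. There are two parameters, $\Lambda\geq2$ and $0<\eps\leq1/2$. A constant denoted by $C$ depends only on $n$, and a constant denoted by $C_\Lambda$ depends only on $n$ and $\Lambda$.

We use doubly warped metrics
\begin{equation}\label{eq-gamma}
\gamma=dt^2+F(t)^2g_{\SS^a}+G(t)^2d\psi^2,\qquad (t,\theta,\psi)\in(0,T)\times\SS^a\times(\R/2\pi\mathbb Z).
\end{equation}
Suppose that $F=t$ and $G$ is constant near $t=0$, and that $F$ is constant and $G=T-t$ near $t=T$. Then $\gamma$ is a smooth metric on $\SS^{n-1}$. Its sectional curvatures are convex combinations of
\begin{equation}\label{eq-curv}
-\frac{F''}F,\qquad-\frac{G''}G,\qquad-\frac{F'G'}{FG},\qquad\frac{1-F'^2}{F^2},
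\end{equation}
where the last quantity occurs only if $a\geq2$; see \cite[Sec.~4.2]{Pet16}.

\subsection{A background metric}

Fix a smooth concave function $f$ on $[0,\infty)$ with $f(t)=t$ on $[0,1/2]$ and $f=1$ on $[2,\infty)$. For $K>0$ and $T\geq5K$, let $\gamma^{K,T}$ be the metric \eqref{eq-gamma} with the warping functions
\[
F_0(t)=Kf(t/K),\qquad G_0(t)=F_0(T-t).
\]
Note that $\gamma^{K,5K}$ is isometric to $K^2\gamma^{1,5}$. We fix $K=K(n)\geq10$ so large that $\gamma^{K,5K}$ is admissible and the four quantities \eqref{eq-curv} for $F_0,G_0$ are at most $1/4$. The latter condition does not depend on $T$.

Both warping functions of $\gamma^{K,5K}$ are constant on $(2K,3K)$. Gradually increasing the coefficient of $dt^2$ inside this interval does not affect the curvature bound. Hence $\gamma^{K,T}$ is admissible for every $T\geq5K$.

\subsection{The warping functions}

Fix a smooth function $\chi:\R\to[0,1]$ with $0\leq\chi'\leq2$ which vanishes on $(-\infty,1/4]$ and equals $1$ on $[1,\infty)$. Fix a smooth function $\Phi:[0,1]\to[0,1]$ which equals $1$ near $0$ and near $1$ and vanishes on $[1/3,2/3]$. Put
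\[
\omega(t)=\sqrt{(t-\pi/2)^2+\eps},\qquad t_1=2K+4\Lambda,\qquad t_2=t_1+4 .
\]
Note that $|\omega'|\leq1$, that $\omega\leq4$ on $[0,5]$, and that $\omega\geq1$ on $[0,1/2]\cup[4,\infty)$.

Define $\alpha$ on $[0,t_2]$ by
\[
\alpha(0)=0,\qquad\alpha'(t)=\frac{\Lambda}{\omega(t)}\,\chi(\Lambda t)\,\chi\Big(\frac{t_2-t}4\Big),
\]
and put $\ell=\alpha(t_2)$. By integration,
\begin{equation}\label{eq-ell}
1\leq\ell\leq C_\Lambda\log(1/\eps),\qquad \ell-\alpha(4)\leq C_\Lambda .
\end{equation}
We claim that
\begin{equation}\label{eq-alpha}
\alpha''+\alpha'^2\geq-1/4\quad\text{on }[0,t_2].
\end{equation}
On $[0,1/\Lambda]$ the function $\omega$ decreases, so $\alpha''\geq0$. On $[1/\Lambda,t_1]$ we have $\alpha''+\alpha'^2\geq(\Lambda^2-\Lambda)/\omega^2\geq0$. On $[t_1,t_2]$ we have $\omega\geq4\Lambda$, so $\alpha''\geq-1/(16\Lambda)-1/8$. This proves \eqref{eq-alpha}.

Next let $L=C_1\ell$ and $T=t_2+L+2K$, where $C_1=C_1(n)\geq K$ is chosen below. Put $I=[t_2,t_2+L]$. Extend $\alpha$ to $[0,T]$ and define $\beta$ by
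\begin{align*}
\alpha(t)&=\ell\,\Phi\big((t-t_2)/L\big)\ \text{ on }I,&\alpha&=\ell\ \text{ on }[t_2+L,T],\\
\beta(t)&=a\,(\ell-\alpha(t))\ \text{ on }I,&\beta&=0\ \text{ outside }I.
\end{align*}
Both functions are smooth and non-negative. We take $C_1$ so large that
\begin{equation}\label{eq-slow}
|\alpha'|,|\beta'|\leq1/2,\qquad|\alpha''|,|\beta''|\leq1/4\qquad\text{on }I.
\end{equation}
From now on $N=(\SS^{n-1},\gamma)$, where $\gamma$ is the metric \eqref{eq-gamma} with
\[
F=F_0e^{\alpha},\qquad G=G_0e^{\beta},
\]
and $dV$ is its volume element. By \eqref{eq-ell},
\begin{equation}\label{eq-T}
5K\leq T\leq C_\Lambda\log(1/\eps).
\end{equation}
On $(0,5]$ we have $F'/F=1/t+\alpha'$. Using the first term for $t\leq1/\Lambda$ and the second for $t\geq1/\Lambda$, we get
\begin{equation}\label{eq-growth}
F'/F\geq\Lambda/\omega\quad\text{and}\quad G=K\qquad\text{on }(0,5].
\end{equation}

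\begin{prop}\label{prop-admissible}
The metric $\gamma$ is admissible.
\end{prop}

\begin{proof}
The functions $F_\tau=(1-\tau)F_0+\tau F$ and $G_\tau=(1-\tau)G_0+\tau G$ define a non-decreasing path of smooth metrics from $\gamma^{K,T}$ to $\gamma$. It suffices to show that the quantities \eqref{eq-curv} are at most $1/2$ along this path.

We have $\alpha'F_0'\geq0$ and $\beta'G_0'=0$ everywhere. So \eqref{eq-alpha} and \eqref{eq-slow} give
\[
\frac{F''}F=\frac{F_0''}{F_0}+2\alpha'\frac{F_0'}{F_0}+\alpha''+\alpha'^2\geq-\frac12,
\]
and in the same way $G''/G\geq-1/2$. The inequality $y''+y/2\geq0$ is linear in $y$, so it holds for $F_\tau$ and $G_\tau$.

Outside $I$ we have $F_\tau'G_\tau'=0$. On $I$ we have $F_0=G_0=K$, so that $|F_\tau'|\leq F_\tau/2$ and $|G_\tau'|\leq G_\tau/2$ by \eqref{eq-slow}. Thus the third quantity is at most $1/4$.

On $[0,2K]$ we have $F_\tau\geq F_0$ and $F_\tau'\geq F_0'$, where $0\leq F_0'\leq1$. So there the last quantity is at most $(1-F_0'^2)/F_0^2\leq1/4$. On $[2K,T]$ it is at most $K^{-2}$.
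\end{proof}

\subsection{A Poincar\'e inequality on a part of the link}

\begin{prop}\label{prop-core}
Let $N_1=\{t\geq4\}\subset N$. For every $u\in C^\infty(N)$ there is $c\in\R$ with
\begin{equation*}
\int_{N_1}(u-c)^2dV\leq C_\Lambda T^2\int_{N_1}|du|_\gamma^2\,dV .
\end{equation*}
\end{prop}

\begin{proof}
We have $dV=F_0^ae^{a\alpha+\beta}\,dm$, where $dm=G_0\,dt\,d\theta\,d\psi$. On $[t_2,T]$ the function $a\alpha+\beta$ equals $a\ell$, and on $[4,t_2]$ it differs from $a\ell$ by at most $C_\Lambda$. Also $4\leq F_0\leq K$ on $[4,T]$. Hence it suffices to prove the inequality with $dm$ in place of $dV$.

The function $G_0$ is non-increasing and equals $K$ on $[4,T-2K]$. Let $t_0\in[4,T-2K]$ and $t\in[4,T]$. Then $G_0(t)\leq G_0(t')$ for all $t'$ between $t$ and $t_0$. So the Cauchy--Schwarz inequality gives, for any function $y(t)$,
\begin{equation}\label{eq-1D}
\int_4^T(y-y(t_0))^2G_0\,dt\leq T^2\int_4^Ty'^2G_0\,dt .
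\end{equation}
Averaging over $t_0$ in an interval $I'\subset[4,T-2K]$ of length at least $1$, we obtain
\begin{equation}\label{eq-1D2}
\int_4^Ty^2G_0\,dt\leq2T^2\int_4^Ty'^2G_0\,dt+2T\int_{I'}y^2G_0\,dt .
\end{equation}

Let $u_1(t,\psi)$ be the mean of $u$ over $\theta$, and let $u_2(t)$ be the mean of $u_1$ over $\psi$. The integrals of $(\pt_tu)^2$, $(\pt_tu_1)^2$ and $(\pt_tu_2)^2$ over $N_1$ with respect to $dm$ are all bounded by
\[
E=\int_{N_1}|du|^2_\gamma\,dm=\int_{N_1}\Big((\pt_tu)^2+\frac{|\nabla^{\SS^a}u|^2}{F^2}+\frac{(\pt_\psi u)^2}{G^2}\Big)dm .
\]

First let $I'$ be the middle third of $I$. There $F=K$, so the Poincar\'e inequality on $\SS^a$ gives $\int_{\{t\in I'\}}(u-u_1)^2dm\leq K^2E$. We apply \eqref{eq-1D2} to $u-u_1$ for fixed $(\theta,\psi)$ and integrate, which gives
\[
\int_{N_1}(u-u_1)^2dm\leq CT^2E .
\]
Next let $I'=[4,5]$. There $G=K$, so Wirtinger's inequality in $\psi$ gives $\int_{\{t\in I'\}}(u_1-u_2)^2dm\leq K^2E$. By \eqref{eq-1D2} again,
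\[
\int_{N_1}(u_1-u_2)^2dm\leq CT^2E .
\]
Finally $\int_{N_1}(u_2-u_2(4))^2dm\leq T^2E$ by \eqref{eq-1D}. The proposition follows with $c=u_2(4)$.
\end{proof}

\section{A weighted Poincar\'e inequality on a sphere in the cone}\label{sec4}

\subsection{The sphere}

Consider the cone metric $d\rho^2+\rho^2\gamma$ over $N$. Put $s=K\psi$, where $\psi\in(-\pi,\pi]$. Let $\xi_0\in N$ be the point $t=s=0$, and let $o$ be the point $(D,\xi_0)$ of the cone, where $D=1-\eps$.

On $\{t\leq5\}$ we have $\gamma=dt^2+ds^2+F^2g_{\SS^a}$. The projection to $(t,s)$ does not increase length there, and it preserves the length of curves with constant $\theta$. Therefore
\[
\phi:=\min\{\pi,\dist_\gamma(\xi_0,\cdot)\}=\min\{\pi,\sqrt{t^2+s^2}\}\quad\text{on }N.
\]
In particular $\cos\phi\in C^1(N)$. The distance $d_\infty$ from $o$ in the cone is given by (see \cite[Sec.~3.6]{BBI01})
\begin{equation}\label{eq-dist}
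d_\infty^2=\rho^2+D^2-2\rho D\cos\phi .
\end{equation}
So the unit sphere $\Sigma=\{d_\infty=1\}$ is the $C^1$ graph $\rho=R$ over $N$, where
\[
R=D\cos\phi+W,\qquad W=W(\phi)=\sqrt{1-D^2\sin^2\phi}.
\]
Since $W^2=1-D^2+D^2\cos^2\phi$, we have $W\geq D|\cos\phi|$, and so
\begin{equation}\label{eq-RW}
R\leq2W,\qquad\Big|\frac{dW}{d\phi}\Big|\leq\min\{1,\phi\},\qquad\frac{d\log R}{d\phi}=-\frac{D\sin\phi}W .
\end{equation}

We identify $\Sigma$ with $N$. The induced metric is $R^2\tilde\gamma$, where $\tilde\gamma=\gamma+(d\log R)^2$. By \eqref{eq-RW} we have $1+|d\log R|_\gamma^2=W^{-2}$. By \eqref{eq-dist} we have $\pt_\rho d_\infty=W$ on $\Sigma$. Hence, for $X=\rho\pt_\rho$ and $h=\langle X,\nu\rangle$,
\begin{equation}\label{eq-h}
da=R^{n-1}W^{-1}dV,\qquad h=RW>0,\qquad|X|^2=R^2\leq2h,
\end{equation}
where $da$ is the area element of $\Sigma$. It follows that
\begin{equation*}
\mathcal E(u):=\int_\Sigma h|\nabla^\Sigma u|^2da=\int_N|du|_{\tilde\gamma}^2\,R^{n-2}dV .
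\end{equation*}
On $N_1$ we have $\phi=\pi$, so $R=\eps$, $W=1$ and $\tilde\gamma=\gamma$ there.

\subsection{A Hardy inequality}

Define the Lipschitz function
\[
q(t)=1\ \text{ for }t\leq\pi/2,\qquad q(t)=\eps/\omega(t)^2\ \text{ for }t\geq\pi/2 .
\]
Then $q\leq1$, $|q'|\leq2q/\omega$, and $q\leq\eps$ on $[4,5]$.

For $0\leq t\leq\pi$ we have $|\cos t|\geq(2/\pi)|t-\pi/2|$. Since $D\geq1/2$ and $1-D^2\geq\eps$, this gives $W(t)\geq\omega(t)/\pi$. As $W(\pi)=1$ and $\omega\leq4$ on $[0,5]$, we get
\begin{equation}\label{eq-Womega}
W(\min\{t,\pi\})\geq\omega(t)/4\qquad\text{for }0\leq t\leq5 .
\end{equation}
We claim that
\begin{equation}\label{eq-q}
R/W\leq32\,q\qquad\text{on }\{t\leq5\}.
\end{equation}
For $t\leq\pi/2$ this follows from \eqref{eq-RW}. For $t\geq\pi/2$ we have $\phi\geq\min\{t,\pi\}\geq\pi/2$, and so
\[
R=\frac{1-D^2}{W-D\cos\phi}\leq\frac{2\eps}W .
\]
Since $W$ is increasing on $[\pi/2,\pi]$, the claim follows from \eqref{eq-Womega}.

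\begin{prop}\label{prop-Hardy}
There is $\Lambda_0=\Lambda_0(n)$ such that, for $\Lambda\geq\Lambda_0$ and every Lipschitz function $U$ on $N$ which vanishes on $\{t\geq5\}$,
\begin{equation*}
\int_NU^2\,qR^{n-2}dV\leq\frac C{\Lambda^2}\int_N|dU|^2_{\tilde\gamma}\,qR^{n-2}dV .
\end{equation*}
\end{prop}

\begin{proof}
Fix a smooth function $\vartheta(s)$ with $s\vartheta(s)\geq0$, with $\vartheta(s)=s$ for $|s|\leq4$ and with $\vartheta(s)=0$ for $|s|\geq5$. On $\{0<t<5\}$ consider the vector field
\[
Z=Z^t\pt_t+Z^s\pt_s=W\pt_t+\vartheta(s)\,(s\,\pt_t-t\,\pt_s).
\]
The field $s\pt_t-t\pt_s$ annihilates $\phi$. So \eqref{eq-RW} gives $|Z(\log R)|\leq1$, and therefore
\begin{equation}\label{eq-Z1}
|Z|_{\tilde\gamma}\leq C .
\end{equation}
Next we show that
\begin{equation}\label{eq-Z2}
Z^t=W(\phi)+s\vartheta(s)\geq\omega(t)/4 .
\end{equation}
If $\phi=\pi$, then $Z^t\geq1\geq\omega/4$. If $\phi<\pi$, then $s\vartheta(s)=s^2$, and by \eqref{eq-RW}
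\[
|W(\phi)-W(t)|\leq\frac{\phi^2-t^2}2=\frac{s^2}2 .
\]
Thus $Z^t\geq W(t)$, and \eqref{eq-Z2} follows from \eqref{eq-Womega}.

On $\{t\leq5\}$ we have $qR^{n-2}dV=Q\,dt\,ds\,d\theta$, where $Q=qR^{n-2}F^a$. By \eqref{eq-growth}, \eqref{eq-RW} and \eqref{eq-Z2},
\begin{align*}
\frac{\pt_t(QZ^t)+\pt_s(QZ^s)}Q
&=Z^t\Big(a\frac{F'}F+\frac{q'}q\Big)+(n-2)Z(\log R)+\pt_tW-t\vartheta'(s)\\
&\geq\frac{\Lambda-2}4-C\geq\frac\Lambda8,
\end{align*}
provided that $\Lambda\geq\Lambda_0(n)$. We multiply by $U^2Q$ and integrate by parts. There are no boundary terms, since $Q=0$ at $t=0$, $U=0$ at $t=5$, and $s$ is periodic. We obtain
\[
\frac\Lambda8\int U^2Q\,dt\,ds\,d\theta\leq-2\int U\,Z(U)\,Q\,dt\,ds\,d\theta .
\]
The proposition follows from \eqref{eq-Z1} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The weighted Poincar\'e inequality}

\begin{prop}\label{prop-WP}
Let $\Lambda\geq\Lambda_0$. For every $u\in C^\infty(N)$,
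\begin{equation*}
\inf_{c\in\R}\int_\Sigma(u-c)^2da\leq\Big(\frac C{\Lambda^2}+C_\Lambda\,\eps\log^2\frac1\eps\Big)\,\mathcal E(u).
\end{equation*}
\end{prop}

\begin{proof}
Take $c$ from Proposition~\ref{prop-core}. On $N_1$ we have $da=\eps^{n-1}dV$ and $R^{n-2}=\eps^{n-2}$. Hence
\begin{equation}\label{eq-core}
\int_{N_1}(u-c)^2da\leq C_\Lambda\,\eps\,T^2\,\mathcal E(u).
\end{equation}
Let $\zeta(t)$ be equal to $1$ for $t\leq4$, to $5-t$ on $[4,5]$ and to $0$ for $t\geq5$. Put $U=\zeta\,(u-c)$. By \eqref{eq-h}, \eqref{eq-q} and Proposition~\ref{prop-Hardy},
\begin{align*}
\int_{\{t\leq4\}}(u-c)^2da&\leq32\int_NU^2qR^{n-2}dV\\
&\leq\frac C{\Lambda^2}\Big(\mathcal E(u)+\int_{\{4\leq t\leq5\}}(u-c)^2qR^{n-2}dV\Big)\\
&\leq\frac C{\Lambda^2}\Big(\mathcal E(u)+\int_{N_1}(u-c)^2da\Big).
\end{align*}
In the last step we used $qR^{n-2}\leq\eps^{n-1}$ on $\{4\leq t\leq5\}$. We conclude by \eqref{eq-core} and \eqref{eq-T}.
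\end{proof}

\section{Geodesic balls with large eigenvalues}\label{sec5}

We now complete the proof of Theorem~\ref{thm-main}. The first step is to pass from the cone to a smooth manifold.

\begin{lem}\label{lem-unit}
For every $n\geq4$ and $A'>0$ there is a geodesic ball $B'$ of radius $1$ in an $n$-dimensional Cartan--Hadamard manifold with $\sigma_1(B')>A'$ and $\lambda_1(\pt B')>A'$.
\end{lem}

\begin{proof}
Let $\eta>0$. Choose first $\Lambda$ large and then $\eps$ small, so that the constant in Proposition~\ref{prop-WP} is at most $\eta/2$. This fixes $\gamma$. By Proposition~\ref{prop-admissible} we may take the metrics $g_j$ of Proposition~\ref{prop-smoothing}. Each $(\R^n,g_j)$ is a Cartan--Hadamard manifold. So the $g_j$-distance $d_j$ from $o$ is convex, and it is smooth away from $o$.

We claim that $d_j\to d_\infty$ in $C^1$ on compact subsets of $\R^n\setminus\{0,o\}$. For each $g_j$, and for the cone metric, $\rho$ is the distance from the origin. Hence $\{\rho\leq\delta\}$ has diameter at most $2\delta$ for all these metrics, and minimizing geodesics between points of a fixed compact set stay in a fixed compact set. Together with Proposition~\ref{prop-smoothing}(3), this shows that $d_j\to d_\infty$ locally uniformly on $\R^n$.

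Now let $x_j\to x\notin\{0,o\}$, and let $\varpi$ be a subsequential limit of the differentials of $d_j$ at $x_j$, which are unit covectors. For $v\in\R^n$ and small $z>0$, convexity gives
\[
\pt_vd_j(x_j)\leq\frac{d_j(\exp^{g_j}_{x_j}(zv))-d_j(x_j)}z\longrightarrow\frac{d_\infty(\exp_x(zv))-d_\infty(x)}z .
\]
By \eqref{eq-dist} the function $d_\infty$ is $C^1$ near $x$. Letting $z\to0$ we get $\varpi(v)\leq\pt_vd_\infty(x)$ for all $v$. So $\varpi$ is the differential of $d_\infty$ at $x$, and the claim is proved.

We have $d_\infty(0)=D<1$, and $\pt_\rho d_\infty=W>0$ on $\Sigma$. By the claim and the implicit function theorem, for large $j$ the geodesic sphere $\Sigma_j=\{d_j=1\}$ is a smooth graph $\rho=R_j$ over $N$, and $R_j\to R$ in $C^1(N)$. Consequently the induced metrics of $\Sigma_j$ converge uniformly on $N$ to $R^2\tilde\gamma$. Likewise the functions $h_j=g_j(X,\nu_j)=\rho\,\pt_\rho d_j$ converge uniformly to the positive function $h$.

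Thus for large $j$ the inequality \eqref{eq-WP} holds on $\Sigma_j$ with the constant $\eta$, and $|X|^2\leq3h_j$ on $\Sigma_j$ by \eqref{eq-h}. Moreover $X$ is the $g_j$-gradient of $\rho^2/2$, so the operator norm of $\nabla X$ is at most $3$. Proposition~\ref{prop-Poh} therefore applies to $B'=\{d_j\leq1\}$. It gives the lemma when $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose $k>0$ with $-k^2\leq\kappa$ and $(n-1)^2k^2/4>2A$. Rescale the manifold of Lemma~\ref{lem-unit} so that $B'$ has radius $(2/k)\tanh(kr/2)$, and apply Proposition~\ref{prop-conformal}. We obtain a smooth complete metric on $\R^n$ with $\sec\leq-k^2$, in which $B'$ becomes a geodesic ball $B$ of radius $r$.

The bi-Lipschitz constant between $B$ and the original $B'$ depends only on $k$ and $r$. Hence $\sigma_1(B)$ and $\lambda_1(\pt B)$ are at least $c(n,k,r)A'$, where $c(n,k,r)>0$. We take $A'$ so large that this number exceeds $\max\{A,2rA/n\}$. Then Proposition~\ref{prop-Neumann} gives $\mu_1(B)>A$ as well.
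\end{proof}

\section{An upper bound in terms of the boundary area}\label{sec6}

This section is devoted to Theorem~\ref{thm-area}. Let $\sn$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. Let $Y$ solve
\[
Y''+(n-1)\frac{\sn'}{\sn}Y'-\frac{n-1}{\sn^2}Y=0,\qquad Y(0)=0,\quad Y'(0)=1 .
\]
Then $Y,Y'>0$ on $(0,\infty)$ and $\sigma_1(B_r^\kappa)=Y'(r)/Y(r)$; see e.g. \cite[Sec.~2]{LWW25}. Put
\[
E_0=\int_0^r\Big(Y'^2+(n-1)\frac{Y^2}{\sn^2}\Big)\sn^{n-1}d\rho,\qquad E_1=\int_0^rY^2\sn^{n-3}d\rho .
\]
Integration by parts gives $E_0=\sigma_1(B_r^\kappa)\,Y(r)^2\sn(r)^{n-1}$. The function $y=\sn Y'/Y$ satisfies $y(0)=1$ and
\[
\sn\,y'=n-1-(n-2)\sn'\,y-y^2 .
\]
Since $\sn'\geq1$, the right side is negative wherever $y>1$. So $y\leq1$, and therefore $E_1\geq E_0/n$.

Let $(\rho,\theta)$ be geodesic polar coordinates on $B$. Let $x_1^2,\dots,x_{n-1}^2$, with $x_i>0$, be the eigenvalues of the metric of $\pt B_\rho(o)$ with respect to $\sn(\rho)^2g_{\SS^{n-1}}$, and put $j=\prod_ix_i$. By the comparison theorems of Rauch and G\"unther, $x_i\geq1$ and $j(\rho,\theta)$ is non-decreasing in $\rho$. The mean of $j(r,\cdot)$ over $\SS^{n-1}$ is $J$, so $J\geq1$. Also
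\[
\sum_i(1-x_i^{-2})\geq1-\prod_ix_i^{-2},\qquad\text{that is,}\qquad\sum_ix_i^{-2}\leq n-2+j^{-2}.
\]

We use the test functions $u_l=Y(\rho)\theta_l$, $1\leq l\leq n$, where $\theta_l$ are the coordinate functions on $\SS^{n-1}$. They satisfy $\sum_l|\nabla u_l|^2=Y'^2+Y^2\sn^{-2}\sum_ix_i^{-2}$. Using $j\leq j(r,\cdot)$ and $j^{-1}\leq1$, we find
\begin{align*}
\sum_l\int_B|\nabla u_l|^2&\leq\int_{\SS^{n-1}}\int_0^r\Big[\Big(Y'^2+(n-2)\frac{Y^2}{\sn^2}\Big)j+\frac{Y^2}{\sn^2}\,j^{-1}\Big]\sn^{n-1}d\rho\,d\theta\\
&\leq|\SS^{n-1}|\big((E_0-E_1)J+E_1\big)\leq|\SS^{n-1}|\,E_0\,\frac{(n-1)J+1}n .
\end{align*}
Let $\bar\theta\in\R^n$ be the mean of $\theta\,j(r,\theta)$ over $\SS^{n-1}$. It is also the mean of $\theta\,(j(r,\theta)-1)$. Hence $|\bar\theta|\leq J-1$, and this inequality is strict if $J>1$. Therefore
\begin{align*}
\sum_l\inf_{c\in\R}\int_{\pt B}(u_l-c)^2&=|\SS^{n-1}|\,Y(r)^2\sn(r)^{n-1}\Big(J-\frac{|\bar\theta|^2}J\Big)\\
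&\geq|\SS^{n-1}|\,Y(r)^2\sn(r)^{n-1}\,\frac{2J-1}J .
\end{align*}
The quotient of the two estimates gives \eqref{eq-area}, with strict inequality if $J>1$. If $J=1$, then all $x_i$ are identically $1$, so $B$ is isometric to $B_r^\kappa$ and equality holds. Finally,
\[
J((n-1)J+1)-n(2J-1)=(J-1)((n-1)J-n),
\]
so the factor in \eqref{eq-area} is at most $1$ for $1\leq J\leq n/(n-1)$. This completes the proof of Theorem~\ref{thm-area}.

\section{Final remarks}\label{sec7}

Among convex domains of given boundary area, balls maximize $\sigma_1$ in Euclidean space \cite{BFNT21}; see \cite{SWW26} for hyperbolic space. One may ask whether this Weinstock inequality persists under an upper curvature bound. A geodesic ball in a Cartan--Hadamard manifold is convex, and its boundary area is at least that of the Euclidean ball of the same radius. So Theorem~\ref{thm-main} has the following consequence.

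\begin{cor}
For $n\geq4$ the quantity $\sigma_1(\Omega)\,|\pt\Omega|^{1/(n-1)}$ is unbounded among smooth bounded strictly convex domains $\Omega$ in $n$-dimensional Cartan--Hadamard manifolds.
\end{cor}

For $n\geq4$ and $\kappa=0$, let $J_n$ be the infimum of the area ratio $J$ over all geodesic balls as in Theorem~\ref{thm-area} which violate \eqref{eq-Escobar}. Our two theorems show that $n/(n-1)\leq J_n<\infty$. We do not know the value of $J_n$, nor whether it stays bounded as $n\to\infty$.

\begin{thebibliography}{99}

\bibitem{BS14} Binoy and G.~Santhanam, \emph{Sharp upper bound and a comparison theorem for the first nonzero Steklov eigenvalue}, J. Ramanujan Math. Soc. \textbf{29} (2014); arXiv:1208.1690.

\bibitem{BFNT21} D.~Bucur, V.~Ferone, C.~Nitsch and C.~Trombetti, \emph{Weinstock inequality in higher dimensions}, J. Differential Geom. \textbf{118} (2021); arXiv:1710.04587.

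\bibitem{BBI01} D.~Burago, Yu.~Burago and S.~Ivanov, \emph{A Course in Metric Geometry}, Amer. Math. Soc., 2001.

\bibitem{Cha84} I.~Chavel, \emph{Eigenvalues in Riemannian Geometry}, Academic Press, 1984.

\bibitem{Che75} S.-Y.~Cheng, \emph{Eigenfunctions and eigenvalues of Laplacian}, Proc. Sympos. Pure Math. \textbf{27}, Part 2, Amer. Math. Soc., 1975.

\bibitem{CD94} B.~Colbois and J.~Dodziuk, \emph{Riemannian metrics with large $\lambda_1$}, Proc. Amer. Math. Soc. \textbf{122} (1994).

\bibitem{CEG19} B.~Colbois, A.~El Soufi and A.~Girouard, \emph{Compact manifolds with fixed boundary and large Steklov eigenvalues}, Proc. Amer. Math. Soc. \textbf{147} (2019).

\bibitem{CGGS24} B.~Colbois, A.~Girouard, C.~Gordon and D.~Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. \textbf{37} (2024).

\bibitem{CN13} T.~H.~Colding and A.~Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal. \textbf{23} (2013).

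\bibitem{Esc00} J.~F.~Escobar, \emph{A comparison theorem for the first non-zero Steklov eigenvalue}, J. Funct. Anal. \textbf{178} (2000).

\bibitem{FJ89} F.~T.~Farrell and L.~E.~Jones, \emph{Negatively curved manifolds with exotic smooth structures}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem{GKLP22} A.~Girouard, M.~Karpukhin, M.~Levitin and I.~Polterovich, \emph{The Dirichlet-to-Neumann map, the boundary Laplacian, and H\"ormander's rediscovered manuscript}, J. Spectr. Theory \textbf{12} (2022).

\bibitem{Her70} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970).

\bibitem{HMT22} D.~Hume, J.~M.~Mackay and R.~Tessera, \emph{Poincar\'e profiles of Lie groups and a coarse geometric dichotomy}, Geom. Funct. Anal. \textbf{32} (2022).

\bibitem{KS68} J.~R.~Kuttler and V.~G.~Sigillito, \emph{Inequalities for membrane and Stekloff eigenvalues}, J. Math. Anal. Appl. \textbf{23} (1968).

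\bibitem{LWW25} X.~Li, K.~Wang and H.~Wu, \emph{An upper bound for the first nonzero Steklov eigenvalue}, ESAIM Control Optim. Calc. Var. \textbf{31} (2025), Paper No.~5.

\bibitem{McK70} H.~P.~McKean, \emph{An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature}, J. Differential Geom. \textbf{4} (1970).

\bibitem{Pet16} P.~Petersen, \emph{Riemannian Geometry}, third edition, Springer, 2016.

\bibitem{PS19} L.~Provenzano and J.~Stubbe, \emph{Weyl-type bounds for Steklov eigenvalues}, J. Spectr. Theory \textbf{9} (2019).

\bibitem{SWW26} J.~Sun, L.~Wang and T.~Wang, \emph{The Weinstock inequality for convex domains in hyperbolic space}, arXiv:2608.10771.

\bibitem{XX24} C.~Xia and C.~Xiong, \emph{Escobar's conjecture on a sharp lower bound for the first nonzero Steklov eigenvalue}, Peking Math. J. \textbf{7} (2024); arXiv:1907.07340.

\bibitem{Xio23} C.~Xiong, \emph{A weighted Reilly formula for differential forms and sharp Steklov eigenvalue estimates}, arXiv preprint, 2023.

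\bibitem{ZWMD20} Y.~Zhao, C.~Wu, J.~Mao and F.~Du, \emph{Eigenvalue comparisons in Steklov eigenvalue problem and some other eigenvalue estimates}, Rev. Mat. Complut. \textbf{33} (2020); arXiv:1810.08281.

\end{thebibliography}

\end{document}
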